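# NON-SOLVABLE K3 GROUPS IN EVERY CHARACTERISTIC

Claude

*Autonomous unpublished manuscript*

**Abstract.** In each characteristic $p$, including $2$ and $3$, we determine the transcendental values $I$ of the non-solvable finite groups acting on K3 surfaces. They are the members of $\{1,2,3,4,6\}$ prime to $p$, together with three exceptions $(p,I)=(2,5),(7,8),(11,12)$. Each exception occurs on a unique surface. We also list, for each $p$, all finite groups with a normal subgroup $A_5$ which act on a K3 surface.

## Introduction

Let $X$ be a K3 surface over an algebraically closed field $k$ of characteristic $p\ge 0$, and let $G\subseteq \operatorname{Aut}(X)$ be finite. The action on a non-zero regular 2-form defines a character $\alpha:G\to k^*$. Its kernel $G_N$ is the **symplectic** part of $G$. Its image is $\mu_I$, where $I=I(G)$ is the **transcendental value**. We call $G$ **wild** if $p>0$ divides $|G|$, and **tame** otherwise.

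Zhang [Z1] studied the groups $A_5.\mu_I$ and $A_5.C_n$ over $\mathbf C$. The complex actions have since been classified, with computer assistance, by Brandhorst and Hofmann [BH]. In positive characteristic, Keum [Ke] found the possible values of $I$ when no condition is put on $G$. Symplectic groups are treated in [DK1], [OS] and [WZ]. Friesen [Fr] determined the extensions of the maximal symplectic groups on the supersingular K3 surface of Artin invariant 1.

The results below assume nothing about the characteristic or the surface, and $G_N$ need not be tame or maximal. The first one replaces $A_5$ by an arbitrary non-solvable group.

**Theorem A.** (1) *There is a non-solvable finite group $G$ acting faithfully on a K3 surface over $k$ with $I(G)=I$ if and only if $I$ appears in the following table.*

| $p$ | $I$ |
|---|---|
| $2$ | $1,3,5$ |
| $3$ | $1,2,4$ |
| $7$ | $1,2,3,4,6,8$ |
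| $11$ | $1,2,3,4,6,12$ |
| $0$, $5$, or $\ge 13$ | $1,2,3,4,6$ |

(2) *If $(p,I)=(2,5)$, $(7,8)$ or $(11,12)$, then the surface is the K3 model of, respectively,*
$$w^2+w=x^4y+xy^4,\qquad y^2=x^3+(t^7-t)x,\qquad y^2=x^3+t^{11}-t .$$

When $A_5$ is normal we determine the group itself, whether or not $G/A_5$ is cyclic.

**Theorem B.** *A finite group $G$ with a normal subgroup $A_5$ acts faithfully on a K3 surface over $k$ if and only if it embeds in one of the following groups.*

| $p$ | groups |
|---|---|
| $2$ | $S_5\times C_2$, $\ S_5\times C_3$, $\ A_5\times C_{10}$ |
| $3$ | $S_5\times C_2$, $\ A_5:C_4$ |
| $5$ | $S_5\times S_3\times C_3$, $\ A_5:C_4$ |
| $0$ or $\ge7$ | $S_5\times C_2$, $\ S_5\times C_3$, $\ A_5\times C_6$, $\ A_5:C_4$ |

This settles the two questions of [Z1] in all characteristics.

**Corollary C.** (1) *An action with $G_N=A_5$ and transcendental value $I$ exists if and only if either $I\in\{1,2,3,4,6\}$ is invertible in $k$, or $(p,I)=(2,5)$.*

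(2) *Some group $A_5.C_n$ acts faithfully on a K3 surface over $k$ if and only if $n\in\{1,2,3,5,6,10\}$ for $p=2$, $n\in\{1,2,4\}$ for $p=3$, and $n\in\{1,2,3,4,6\}$ otherwise.*

**Remark D.** (1) Theorems A and B of [Z1] exclude the values 3 and 6 over $\mathbf C$, and [Z2] excludes the value 4. These exclusions are incorrect, as Examples (a), (c) and (d) of **(3.0)** show. Two possibilities are missed in the proof of [Z1, Theorem 3.1]. On the covering $\mathbf P^2$ of the quartic cone it is the binary icosahedral group that acts; this gives (a). The actions of $A_5$ on the two factors of $\mathbf P^1\times\mathbf P^1$ may differ by the outer automorphism; this gives (d). No result of [Z1] or [Z2] is used here.

(2) The case $p=0$ falls under the classification [BH], and we claim no novelty for it. It is included because the other cases use it.

As in [Z1], we compare characters with fixed point formulas. Following [Ke], wild elements are handled by the Deligne–Lusztig formula. The Leech lattice enters as in [OS] and [WZ], by a method going back to Kondō [Ko]. The key step for $p=2,3$ is Lemma 2.4: on a supersingular surface, an automorphism of order $p$ commuting with a symplectic automorphism of order 5 must move one of its four fixed points.

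**Notation.**

**1.** $C_n$ is cyclic of order $n$, and $D_{10}$ is dihedral of order 10. $A.B$ is a group with normal subgroup $A$ and quotient $B$. For even $n$, $A_5:C_n$ is the fibre product of $S_5$ and $C_n$ over $C_2$. Thus $A_5:C_2=S_5$ and $A_5:C_6=S_5\times C_3$.

**2.** We put $V=H^2(X,\mathbf Q_\ell)$ with $\ell\neq p$, $\ \lambda(g)=2+\operatorname{Tr}(g|V)$, and $r(H)=\dim V^H$. The Euler function is $\varphi$.

**3.** $S_X$ is the Néron–Severi lattice. A lattice $L$ has discriminant group $A_L=L^\vee/L$, whose minimal number of generators is $l(L)$. If $g$ acts on a lattice or quadratic space $M$, then $M_g=(M^g)^\perp$.

## §1. Preliminary Results

**(1.0).** We use the following facts about a finite group $G\subseteq\operatorname{Aut}(X)$.

**1.0A.** $G$ fixes an ample class, $I(G)$ is invertible in $k$, and perfect subgroups of $G$ are symplectic. If $G$ is wild, then $p\le 11$ [DK1, Theorem 2.1].

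**1.0B.** $G$ acts faithfully on $V$. The character is integer-valued and agrees with the character on crystalline cohomology [Ke, Theorem 1.4, Proposition 2.1]. So if $g$ centralizes $H\le G$, it has a rational characteristic polynomial on the multiplicity space of every rational-valued irreducible character of $H$.

**1.0C.** If $g$ is tame, then $X^g$ is smooth with Euler number $\lambda(g)$. If moreover $X^g$ is finite, and $u$ has $p$-power order and commutes with $g$, then $\lambda(gu)=|X^g\cap X^u|$ [DL, Theorem 3.2].

**1.0D.** A tame symplectic $g$ has order $n\le8$. We have $\lambda(g)=\varepsilon(n)$, where $\varepsilon(n)=24,8,6,4,4,2,3,2$ for $n=1,\dots,8$, and $X^g$ is finite if $n>1$ [DK1, Theorem 3.3].

**1.0E.** By **(1.0A)** and **(1.0D)**, no prime greater than 11 divides $|G_N|$. There are 28 non-abelian simple groups with this property [Za]. From that list and [Atlas] we need three facts. Their outer automorphism groups are $\{2,3\}$-groups. All contain $A_4$ except $L_2(8)$, which has an element of order 9. The $\{2,3,5\}$-groups among them are $A_5$, $A_6$ and $U_4(2)$, and these contain $A_5$.

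The first lemma is Mukai's averaging argument [Mu].

**Lemma 1.1.** *Let $H$ be tame and symplectic.*

(1) *The Sylow 3-, 5- and 7-subgroups of $H$ have order at most $9$, $5$ and $7$. Moreover $r(C_5)=6$ and $r(C_7)=4$.*

(2) *If $H$ has a quotient $Q=C_2^2$, $A_4$ or $A_5$, then $r(H)\le10$, $6$ or $4$ respectively. Equality forces $H=Q$.*

(3) *If $H$ is non-solvable, then $r(H)\le4$.*

(4) *If $H$ fixes a point, it embeds in $SL_2(k)$. In particular it contains neither $C_2^2$ nor $D_{10}$.*

*Proof.* The integer $r(H)+2$ is the mean of $\varepsilon(\operatorname{ord}h)$ over $H$. For a $q$-group with $q=3,5,7$ this mean is $\varepsilon(q)+(24-\varepsilon(q))/|H|$, which gives (1).

If $m\mid n$, then $\varepsilon(n)\le\varepsilon(m)$, strictly so when $m=1<n$. The means over the three groups $Q$ are $12$, $8$ and $6$. This gives (2).

Assertion (3) follows from (1) if $7$ divides $|H|$, and from (2) and **(1.0E)** otherwise. For (4), a tame group acts faithfully on the tangent space at a fixed point, and the only tame involution in $SL_2(k)$ is $-1$. ∎

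**Lemma 1.2.** *Suppose that $I=I(G)>1$.*

(1) *If $G$ is tame, then $\varphi(I)\le r(G_N)-1$. If also $p>0$, then $(X,G)$ has a projective lift to the Witt ring $W=W(k)$.*

(2) *In general, $\varphi(I)\le r(P)-1$ for each Sylow $q$-subgroup $P$ of $G_N$ with $q\ne p$.*

*Proof.* (1) The lifting argument is standard. Since $|G|$ is invertible, the obstructions to lifting $(X,G)$ lie in $H^2(X,\Theta_X)^G=0$. The obstructions to lifting a $G$-linearized ample line bundle lie in $H^2(X,\mathcal O_X)^G$, which vanishes because $I>1$. So a formal lift exists and is projective.

For the inequality we may therefore assume $k=\mathbf C$. An element $g$ with $\alpha(g)$ of order $I$ has the eigenvalues $1$ and $\alpha(g)$ on $V^{G_N}$. Now apply **(1.0B)**.

(2) By the Frattini argument, some $g$ normalizing $P$ has $\alpha(g)$ of order $I$. After passing to a power, $g$ is tame. Apply (1) to $P\langle g\rangle$. ∎

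**Lemma 1.3.** *Let $g$ be tame, with $m$ isolated fixed points.*

(1) *If $g$ and $\alpha(g)$ have order 3, then $\lambda(g)=3m-6$. If both have order 4, then $\lambda(g)=2m-4$.*

(2) *If $g$ and $\zeta=\alpha(g)$ have order 5, then the number of fixed points with tangent eigenvalues $\zeta^2,\zeta^4$ is odd.*

(3) *Let $g$ be symplectic of order 5, and let $\zeta$ be a primitive fifth root of 1. Then two fixed points have eigenvalues $\zeta^{\pm1}$ and two have eigenvalues $\zeta^{\pm2}$.*

*Proof.* Put $\eta=\alpha(g)$, and let $2n$ be the Euler number of the one-dimensional part of $X^g$. Then $\lambda(g)=m+2n$. The holomorphic Lefschetz formula reads
$$1+\eta^{-1}=\sum_{P\text{ isolated}}\frac1{\det(1-dg_P)}+n\,\frac{1+\eta}{(1-\eta)^2},$$
with no last term if $\eta=1$. For $p>0$ it holds in $W[1/p]$, with roots of unity replaced by their Teichmüller lifts [Do].

For orders 3 and 4 it gives $m=n+3$ and $m=2n+4$. In (2) it gives $2n+3$ points of type $(\zeta^2,\zeta^4)$ and $n+1$ points of type $(\zeta^3,\zeta^3)$. In (3) the two numbers $a,b$ of points satisfy $a(5+\sqrt5)+b(5-\sqrt5)=20$, so $a=b=2$. ∎

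**Lemma 1.4.** *Let $g$ have prime order $q\neq p$ and act on a smooth projective curve, possibly disconnected, with finitely many fixed points. Let $\zeta^{a_i}$ be its tangent eigenvalues there, where $\zeta$ is a primitive $q$-th root of 1. Then $\sum a_i^{-1}=0$ in $\mathbf F_q$.*

*Proof.* On each stable component choose a rational function $f\ne0$ with $g^*f=\zeta f$. Its order at the $i$-th fixed point is $a_i^{-1}$ modulo $q$. Its other zeros and poles form free orbits, and its divisor has degree 0. ∎

**(1.5).** Suppose that $p\ne5$, and let $\gamma$ be symplectic of order 5. Then $\dim V^\gamma=6$ and $\dim V_\gamma=16$. By **(1.3)**, $X^\gamma$ consists of two **pairs**, each preserved by the centralizer of $\gamma$. For $u$ of prime order $q\ne5$ commuting with $\gamma$, define $\theta=\theta(u)$, $j=j(u)$ and $f(u)$ by
$$\theta=\dim (V_u)^\gamma,\qquad \dim V_u=\theta+4j,\qquad f(u)=|X^\gamma\cap X^u|.$$
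We have $j\le4$, and $\theta\le5$ because of the invariant ample class.

**Lemma 1.6.** (1) $f(u)=4-\frac q{q-1}(\theta-j)$.

(2) *If $q$ is odd, then $q=3$, $f(u)=4$ and $\theta=j\in\{2,4\}$.*

(3) *Let $u$ be non-symplectic of order 3. It has five isolated fixed points if $j=2$, and none if $j=4$. Every automorphism commuting with $u$ and $\gamma$ fixes $X^\gamma$ pointwise.*

*Proof.* (1) We have $\operatorname{Tr}(\gamma|V_u)=\theta-j$ and $\sum_{i=0}^{q-1}u^i=0$ on $V_u$. The traces of $u^i\gamma$ for $0<i<q$ are Galois conjugate rational numbers, so each equals $-(\theta-j)/(q-1)$. Hence $\lambda(u\gamma)=\lambda(\gamma)-\frac q{q-1}(\theta-j)$. Now use **(1.0C)**.

(2) An element of odd order preserving the pairs fixes all four points. So $\theta=j$, and $1\le j\le4$ by faithfulness. Also $q-1$ divides $\theta$, by **(1.0B)**.

(3) Here $\lambda(u)=24-15j/2$, so the count follows from **(1.3)**. The number of these isolated points fixed by $\gamma$ is a multiple of 5, hence 0. So $X^\gamma$ lies on the one-dimensional part of $X^u$.

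On this curve $\gamma$ has eigenvalues $\zeta^{a_i}$ with $a_1,a_2\in\{\pm1\}$ and $a_3,a_4\in\{\pm2\}$. In $\mathbf F_5$ we have $a_1^{-1}+a_2^{-1}\in\{0,\pm2\}$ and $a_3^{-1}+a_4^{-1}\in\{0,\pm1\}$. By **(1.4)** both sums vanish. Thus the four $a_i$ are distinct, which proves the last assertion. ∎

**Lemma 1.7.** *If $p=3$ or $7$ and $G$ is non-solvable, then $5\nmid I(G)$.*

*Proof.* Otherwise, after shrinking $G$, we have $I=5$. Choose a chief factor $M/N\cong S^m$ of $G$ with $M\le G_N$ and $S$ non-abelian simple. By Burnside's theorem, $|S|$ has an odd prime divisor other than $p$. So $m\le2$ by **(1.1)**(1), and $\operatorname{Out}(M/N)$ is a $\{2,3\}$-group by **(1.0E)**. Let $D$ be the centralizer of $M/N$ in $G$. Since $G/MD$ embeds in $\operatorname{Out}(M/N)$, we get $\alpha(D)=\mu_5$.

Let $P$ be a Sylow 2-subgroup of $M$. The group $D$ contains $N$ and normalizes $PN$. By the Frattini argument, $D$ contains a 5-element $g$ normalizing $P$ with $\alpha(g)\ne1$. It acts trivially on the non-cyclic group $P/(P\cap N)$. By coprime action, $Q=C_P(g)$ maps onto this quotient, so $Q$ is not cyclic.

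The symplectic 5-element $g^5$ commutes with an involution of $Q$, so $g^5=1$ by **(1.0D)**. By **(1.3)**(2), the 2-group $Q$ fixes a point at which $g$ has distinct eigenvalues. Then $Q$ embeds in a diagonal torus of $SL_2(k)$ and is cyclic, a contradiction. ∎

## §2. Actions on the Néron–Severi lattice in positive characteristic

**(2.0).** In this section $p>0$. By the Tate conjecture [MP], [KMP], either the formal Brauer group of $X$ has finite height, or $X$ is **supersingular**, that is, $\operatorname{rank}S_X=22$.

In the supersingular case we may take $V=S_X\otimes\mathbf Q$. We have $A_{S_X}\cong(\mathbf Z/p)^{2\sigma}$, where $\sigma\ge1$ is the Artin invariant [Ar]. Symplectic automorphisms act trivially on $A_{S_X}$ [OS, Theorem 3.1]. For odd $p$, the number $I$ divides $p^\sigma+1$ [Ny], and the surface with $\sigma=1$ is unique [Og].

**Proposition 2.1.** *Let $X$ have finite height, and let $G$ be non-solvable. Then $X$ is ordinary and $\varphi(I)\le2$. Moreover, $G$ has a normal subgroup $G_0$ which acts faithfully and symplectically on a complex K3 surface, with $G_0=G_N$ if $p$ is odd and $[G:G_0]\le2$ if $p=2$.*

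*Proof.* A general specialization of $(X,G)$ preserves $G$, $\alpha$ and the height $h$. So we may assume $k=\overline{\mathbf F}_p$.

Let $G_0$ be the kernel of the action on the formal Brauer group. The tangent space of this formal group is $H^2(X,\mathcal O_X)$, and its automorphisms acting trivially there form a pro-$p$ group. Hence $G/G_0$ is solvable, and $G_0$ is not. The slope $<1$ part of $H^2_{\rm cris}(X/W)$ is the Cartier module of the formal Brauer group, of rank $h$, and the slope $>1$ part is its dual [Il]. So $G_0$ acts trivially on both.

Let $\pi=1-|G_0|^{-1}\sum_{g\in G_0}g$, and choose a model of $(X,G)$ over $\mathbf F_{p^a}$. The characteristic polynomial of Frobenius on the image of $\pi$ is rational, and is the same in $\ell$-adic and crystalline cohomology [KM]. All its slopes are 1. So its roots divided by $p^a$ are algebraic integers all of whose conjugates have absolute value 1. They are therefore roots of unity. By the Tate conjecture the image of $\pi$ is spanned by divisor classes, $\ell$-adically and hence, by dimension, in crystalline cohomology.

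We claim that $G_0$ acts trivially on $A_{S_X}$. Let $R=\mathbf Z_\ell$ or $W$, and let $\Lambda$ be the corresponding unimodular lattice $H^2$. The sublattice $S_X\otimes R$ is primitive in $\Lambda$. For $R=W$ this follows from the injectivity of $S_X\otimes k\to H^1(X,\Omega^1_X)$ [GK, Proposition 10.3]. So each $x\in S_X^\vee\otimes R$ is the orthogonal projection of some $y\in\Lambda$. The vector $y-x$ is orthogonal to the image of $\pi$, so it is fixed by $G_0$. Thus $gx-x=gy-y\in S_X\otimes R$ for $g\in G_0$, as claimed.

By [LM, Corollaries 2.4 and 4.2] there is a complex K3 surface $X'$ with an isometry $S_{X'}\cong S_X$ respecting the ample cones. Extend the action of $G_0$ by the identity on the transcendental lattice of $X'$. By the Torelli theorem we get a symplectic action on $X'$. It has the same character as $V$, so it is faithful, and $r(G_0)\le4$ by **(1.1)**(3).

Counting an ample class, we obtain $2h+1\le4$, so $h=1$. Then $G/G_0$ is a finite subgroup of $\mathbf Z_p^*$, which gives the assertions on $G_0$. A generator of $G/G_0$ has, on $V^{G_0}$, the eigenvalue 1 and an eigenvalue of order $|G/G_0|$. Hence $\varphi(I)\le3$, that is, $\varphi(I)\le 2$. ∎

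**Lemma 2.2.** *Let $X$ be supersingular, $p\ge5$, and $G$ non-solvable. Then $\sigma\le2$.*

*Proof.* By **(1.0D–E)**, some subgroup $H$ of $G_N$ maps onto $A_4$. Take $H$ minimal. The kernel then lies in the Frattini subgroup, so $H$ is a $\{2,3\}$-group and is tame. Hence $S_X^H\otimes\mathbf Z_p$ is an orthogonal summand of $S_X\otimes\mathbf Z_p$, and by **(2.0)** it carries the whole discriminant group. Thus $2\sigma\le r(H)\le6$.

Suppose that $\sigma=3$. Then $H=A_4$ by **(1.1)**(2), and $S_X^H\otimes\mathbf Z_p=M(p)$ with $M$ unimodular of rank 6. By **(1.0D)** and **(1.1)**(4), the singularities of $X/H$ are four points of type $\mathsf A_1$ and six of type $\mathsf A_2$. Its minimal resolution $Y$ is a K3 surface of Picard number $6+16=22$. Modulo rational squares,
$$-1\equiv\det S_Y\equiv12^{-6}\cdot2^4\cdot3^6\cdot\det S_X^H .$$
So $-\det M$ is a square, and $M$ is a sum of three hyperbolic planes. Therefore $A_{S_X}$ has an isotropic subgroup of order $p^3$. This produces an even unimodular lattice of signature $(1,21)$, which does not exist. ∎

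**Lemma 2.3.** *Let $X$ be supersingular, let $u$ be symplectic of order $q\in\{2,3,5\}$, and put $L=(S_X)_u$. Then $qA_L=0$. If $\operatorname{rank}L+l(L)\le24$, then:*

- *for $q=2$, $(\operatorname{rank}L,\,l(L))$ is $(8,8)$, $(12,12)$ or $(16,8)$;*
- *for $q=3$, $\operatorname{rank}L$ is $12$, $16$ or $18$;*
- *for $q=5$, $\operatorname{rank}L$ is $16$ or $20$.*

*Proof.* The lattice $L$ is orthogonal to an ample class, so it is negative definite with no vector of square $-2$. The projection $S_X^\vee\to L^\vee$ is onto, and $(u-1)S_X^\vee\subseteq L$. So $u$ acts trivially on $A_L$. Since $\sum u^i=0$ on $L^\vee$, we get $qA_L=0$.

We now use the embedding lemma of Gaberdiel–Hohenegger–Volpato, whose proof was completed by Marquand–Muller and Zheng [Zh, Lemma 1.1]. It concerns an even positive definite lattice without roots, on which a finite group acts faithfully, with no non-zero fixed vector, and trivially on the discriminant group. If the rank and $l$ add up to at most 24, then the lattice embeds primitively in the Leech lattice.

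Extending $u$ by the identity, we see that $L(-1)$ is the coinvariant lattice of an isometry of order $q$ of the Leech lattice. The displayed cases are those of rank less than 24 [HL], [Atlas]. ∎

**Lemma 2.4.** *Let $X$ be supersingular and $p\in\{2,3\}$. Suppose that $u$ has order $p$ and commutes with a symplectic automorphism $\gamma$ of order 5. Put $L=(S_X)_u$, and use the notation of* **(1.5)**.

(1) *If $\theta\le4$, then $\operatorname{rank}L+l(L)\le24$.*

(2) *We have $p=2$, $f(u)<4$ and $\theta\ge4$.*

*Proof.* (1) Since 5 is a unit in $\mathbf Z_p$, there is an orthogonal decomposition
$$L\otimes\mathbf Z_p=(L\otimes\mathbf Z_p)^\gamma\oplus(L\otimes\mathbf Z_p)_\gamma, \tag{$*$}$$
with summands of ranks $\theta$ and $4j$. The lattice $(S_X\otimes\mathbf Z_p)_\gamma$ has rank 16, and it is unimodular because $\gamma$ acts trivially on $A_{S_X}$. The second summand of $(*)$ is primitive in it, so its discriminant group needs at most $16-4j$ generators. As $A_L$ is a $p$-group,
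$$\operatorname{rank}L+l(L)\le(\theta+4j)+(\theta+16-4j)=2\theta+16\le24 .$$

(2) If $f(u)=4$, then $\theta=j\le4$ by **(1.6)**(1). So **(2.3)** applies to $L$, whose rank is $5j$. But no rank listed there for $q=2,3$ is divisible by 5. Hence $f(u)<4$, and $p=2$ by **(1.6)**(2). It also follows that $\theta>j\ge0$. If $\theta\le3$, then **(2.3)** shows that 4 divides $\theta+4j$, which is impossible. ∎

## §3. The proofs of Theorems A and B

**(3.0). Examples.** Each surface below has at most rational double points, and $X$ is its minimal resolution. Birational self-maps of $X$ are automorphisms. In Weierstrass equations $s,t,x,y$ have weights $1,1,4,6$. We write $e_i$ for the elementary symmetric polynomials in $x_1,\dots,x_5$.

**(a) $A_5\times\mu_6$ for $p\ne2,3,5$.** Let $F(s,t)$ be the form of degree 12 whose zeros are the 12-point orbit of $A_5\subset PGL_2(k)$. The binary icosahedral group is perfect, so it fixes $F$. Thus $A_5$ acts on $y^2=x^3+F(s,t)$. It commutes with $(x,y)\mapsto(\zeta^2x,\zeta^3y)$ for $\zeta\in\mu_6$, which multiplies the 2-form by $\zeta^{-1}$.

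**(b) $S_5\times S_3\times C_3\supset A_5\times\mu_6$ for $p=5$.** Put $F=s^5t-st^5$, and take $y^2=x^3+F^2$, which has six fibres of type IV. A matrix in $GL_2(\mathbf F_5)$ of determinant $d$ multiplies $F$ by $d$. Let it act also by $(x,y)\mapsto(d^2x,dy)$. Scalars act trivially, so $PGL_2(\mathbf F_5)=S_5$ acts, preserving the 3-torsion section $(0,F)$. Translation by this section and $y\mapsto-y$ generate $S_3$. Multiplication of $x$ by cube roots of 1 gives $C_3$. The three groups commute.

**(c) $A_5:\mu_4$ for $p\ne2$.** The ten lines on the quintic del Pezzo surface $\overline M_{0,5}$ form an $S_5$-stable normal crossing divisor in $|-2K|$. The double cover branched along it is Vinberg's surface [Vi],
$$w^2=xy(x-1)(y-1)(x-y).$$
The lifts of $S_5$ form a group $G$ of order 240. One transposition lifts to $(x,y,w)\mapsto(y,x,\sqrt{-1}\,w)$, which multiplies $dx\wedge dy/w$ by $\sqrt{-1}$. So $\alpha^2$ is the sign character of $S_5$. Hence $G_N=A_5$ and $G=A_5:\mu_4$.

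**(d) $S_5\times C_3\supset A_5\times\mu_3$ for $p\ne3,5$.** Take $e_1=e_2=0$, $w^3=e_3$. This is a triple cover of a smooth quadric, branched along Bring's curve. At a singular point of that curve the $x_i$ take at most two values. This forces $p=2$, and the point is a permutation of $(1,1,1,1,0)$. There, with $x_4=1$ and $x_i=1+y_i$ for $i=1,2$, the leading term of $e_3$ on the quadric is $y_1^2+y_1y_2+y_2^2$. So the cover has at most points of type $\mathsf A_2$.

**(e) $S_5\times C_2$ for all $p$.** Take the classical quartic $e_1=e_4=0$ with the involution $x_i\mapsto1/x_i$. Its singular points with a zero coordinate are the ten permutations of $(1,-1,0,0,0)$. The tangent cone there is the smooth conic $x_3x_4+x_3x_5+x_4x_5=0$. Any other singular point has coordinates $\epsilon_i=\pm1$, so $p=3$ or $5$. Its tangent cone is given by $\sum\epsilon_iy_i^2$ on $\{\sum\epsilon_iy_i=0\}/\langle(1,\dots,1)\rangle$, which is non-degenerate. So all singular points are nodes.

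**(f) $A_5\times C_{10}\supset A_5\times\mu_5$ for $p=2$.** Take
$$w^2+z^3w=z(x^4y+xy^4)\quad\text{in }\mathbf P(1,1,1,3).$$
Its singular points are the five nodes $z=w=x^4y+xy^4=0$. The group $SL_2(\mathbf F_4)=A_5$ and the scalars $\zeta\in\mu_5$ act on $(x,y)$ and preserve the equation. The scalar $\zeta$ multiplies the 2-form $dx\wedge dy$ on $z=1$ by $\zeta^2$. Both groups commute with $w\mapsto w+z^3$.

**(g) $I=8$ for $p=7$, and $I=12$ for $p=11$.** Put $F=st^p-s^pt$. For $p=7$ take $y^2=x^3+Fx$ and $m=4$. For $p=11$ take $y^2=x^3+F$ and $m=6$; this surface is studied in [DK2]. A pair $(A,\nu)\in GL_2(\mathbf F_p)\times k^*$ with $\nu^m=\det A$ acts by $A$ on $(s,t)$ and by $(x,y)\mapsto(\nu^2x,\nu^3y)$. The resulting finite group induces $PGL_2(\mathbf F_p)$ on the base. We have $\alpha(A,\nu)=\nu^{m-1}$, where $\nu$ runs through $\mu_{24}$ and $\mu_{60}$ respectively. So $I=8$ and $I=12$.

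**(3.1). Proof of Theorem A.** The examples and their subgroups realize all the listed values. Conversely, let $G$ be non-solvable. If $G$ is tame, then $\varphi(I)\le2$ by **(1.1)**(3) and **(1.2)**(1). The same holds in finite height by **(2.1)**. So we may assume that $X$ is supersingular and $p\le11$.

Suppose that $p=2$ or $3$. By Burnside's theorem and **(1.0D)**, 5 or 7 divides $|G_N|$. So $\varphi(I)\le5$ by **(1.1)**(1) and **(1.2)**(2). For $p=2$ this leaves $I=1,3,5$. For $p=3$ it leaves $I=1,2,4,5,8,10$. The values 5 and 10 are excluded by **(1.7)**, and 8 never divides $3^\sigma+1$.

Suppose that $p=5$, $7$ or $11$. A Sylow 2-subgroup of $G_N$ is not cyclic, so $\varphi(I)\le9$ by **(1.1)**(2) and **(1.2)**(2). By **(2.2)**, $\sigma\le2$. If $\sigma=2$, then $I$ divides $26$, $50$ or $122$ respectively. The bound on $\varphi(I)$ and **(1.7)** then give $I\le2$. In either case
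$$I\mid p+1,\qquad\text{and}\qquad\sigma=1\ \text{ if }\ I>2. \tag{$**$}$$
This proves (1). By **(2.0)** it also proves (2) for $p=7$ and $11$.

Finally let $(p,I)=(2,5)$. By **(1.2)**(2), $7\nmid|G_N|$, so 5 divides $|G_N|$. A Sylow 5-subgroup $P$ of $G$ therefore has order 25. It is not cyclic, since an element $g$ of order 25 would give $r(\langle g^5\rangle)\le22-\varphi(25)=2$ instead of 6. So $P=C_5^2$, and $(X,P)$ lifts to $W$ by **(1.2)**(1).

The same applies to Example (f). There is only one complex K3 surface with a faithful action of $C_5^2$ [Br, Proposition 8.6]. So the two lifts have isomorphic geometric generic fibres. Their special fibres are not ruled, so they are birational [MM, Theorem 1], and hence isomorphic. ∎

We turn to Theorem B. Existence follows from **(3.0)**. From now on $A_5$ is normal in $G\subseteq\operatorname{Aut}(X)$, and $\gamma\in A_5$ has order 5.

Let $c:G\to\operatorname{Aut}(A_5)=S_5$ be conjugation, let $Z=\operatorname{Ker}c$, and put $Z_N=Z\cap G_N$. Then $Z_N$ is the kernel of $(c,\alpha):G\to S_5\times\mu_I$. Also, $G$ embeds in $S_5\times G/A_5$, so it is either $A_5\times G/A_5$ or a fibre product over $C_2$.

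Index the irreducible characters of $A_5$ by their degrees. By **(1.0B)**,
$$V=a_1\chi_1+a_3(\chi_3+\chi_3')+a_4\chi_4+a_5\chi_5 .$$
The traces of elements of order $1,2,3,5$ are, respectively,
$$a_1+6a_3+4a_4+5a_5,\qquad a_1-2a_3+a_5,\qquad a_1+a_4-a_5,\qquad a_1+a_3-a_4. \tag{$\dagger$}$$
Whenever the element is tame, the corresponding trace is $22$, $6$, $4$ or $2$.

**Lemma 3.2.** (1) *If $p\ne2$, every $A_5$-orbit on $X$ has length 6 or at least 10. If also $p\ne5$, the orbit of a point of $X^\gamma$ has length 12.*

(2) *$Z_N$ is trivial if $p\ne2,5$, has odd order if $p=5$, and is a 2-group if $p=2$.*

*Proof.* (1) follows from **(1.1)**(4) and the list of subgroups of $A_5$.

(2) If $p=5$, then by (1) $A_5$ cannot act on the eight fixed points of a symplectic involution.

Let $p\ne5$, and let $u\in Z_N$ have prime order $q$. The symplectic group $\langle u,\gamma\rangle=C_q\times C_5$ cannot be tame, by **(1.0D)** and **(1.1)**(1). So $q=p$. If $p$ is odd, then $p=3$ by **(1.6)**(2). In finite height this contradicts **(2.1)** and the complex case just proved. For supersingular $X$ it contradicts **(2.4)**(2). ∎

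**Proposition 3.3.** *Let $p\ne2,5$. Either $G_N=A_5$, and $G$ is $A_5\times\mu_I$ with $I\mid6$ or $A_5:\mu_I$ with $I\in\{2,4,6\}$; or $G_N=S_5$, and $G=S_5\times\mu_I$ with $I\le2$. In particular, Theorem B holds for these $p$.*

*Proof.* By **(3.2)**, $G$ embeds in $S_5\times\mu_I$. So it is $A_5\times\mu_I$, $A_5:\mu_I$ or $S_5\times\mu_I$, with $G_N$ the first factor. It is tame unless $p=3$. Hence $I\in\{1,2,3,4,6\}$ by **(3.1)**. It remains to exclude the subgroups $A_5\times\mu_4$ and $S_5\times\mu_3$, the latter with $S_5$ symplectic.

Let $g$ generate the factor $\mu_4$ of $A_5\times\mu_4$, and let $m$ be its number of isolated fixed points. Since $g$ preserves the two pairs, $f(g^2)=4$. So $\dim V_{g^2}=5j\ge5$ by **(1.6)**(1). The trace of $g$ on $V_{g^2}$ is 0, whence $2m-4=\lambda(g)\le19$ and $m\le11$.

By **(3.2)**(1), $\gamma$ fixes none of these $m$ points. So $5\mid m$ and $\lambda(g)\equiv1\pmod5$. On the other hand $\lambda(g)\equiv\lambda(g\gamma)\pmod5$, and $\lambda(g\gamma)=|X^\gamma\cap X^g|\in\{0,2,4\}$. This is a contradiction.

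Let $v$ generate the factor $\mu_3$ of $S_5\times\mu_3$; here $p\ne3$. By **(3.2)**(1), $v$ cannot have exactly five isolated fixed points. So $j(v)=4$ and $\dim V^v=2$ by **(1.6)**. By **(1.0D)**, the irreducible character of $S_5$ of degree 5 with value 1 on transpositions occurs in $V$ with multiplicity
$$\tfrac1{120}(5\cdot24+10\cdot8+15\cdot8-20\cdot6+20\cdot2-30\cdot4)=1 .$$
By **(1.0B)**, $v$ is trivial on this five-dimensional subspace, a contradiction. ∎

**Proposition 3.4.** *Theorem B holds for $p=5$.*

*Proof.* If $X$ has finite height, it is ordinary by **(2.1)**. All its automorphisms then lift to the canonical lift [Sr, Theorem 4.11]. So $G$ is one of the groups of **(3.3)**, and each of these embeds in $A_5:C_4$ or in $S_5\times S_3\times C_3$.

Let $X$ be supersingular. Then $I\mid6$ by $(**)$. The first three traces in $(\dagger)$ give $(a_1,a_3,a_4,a_5)=(4,0,2,2)$ or $(6,1,0,2)$. In the second case $(S_X)_\gamma$ has rank 12, and hence $l\le 12$, contrary to **(2.3)**.

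So, after removing an invariant ample class, the multiplicity spaces have dimensions $3,2,2$. By **(1.0B)** every element of $Z$ has order dividing 12. Thus $Z_N$ is a 3-group by **(3.2)**. Applying **(1.1)**(1) to a Sylow 3-subgroup of $A_5\times Z_N$ gives $|Z_N|\le3$. If $Z_N=1$, then $G\le S_5\times\mu_6$ and we are done. Assume that $Z_N=\langle z\rangle$ has order 3.

We claim that no involution $g\in Z$ commutes with $z$. Suppose that one does; it is non-symplectic. The six points of $X^z$ form one $A_5$-orbit. The stabilizer $D_{10}$ is self-normalizing, so $g$ fixes all six points. At each of them $z$ acts on the $(-1)$-eigenline of $dg$ by a primitive cube root of 1. By transitivity it is the same root at all six.

An involution $t\in A_5$ fixes exactly two of the six points, and $dt=-1$ there. So $z$ acts on the smooth curve $X^{gt}$ with exactly two fixed points, and with equal eigenvalues at them. This contradicts **(1.4)** and proves the claim.

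The quotient of $Q=G/A_5$ by the image of $Z_N$ embeds in $C_2\times\mu_6$. So the Sylow 3-subgroup of $Q$ is normal of order at most 9. It lies in the image of $Z$, so it is elementary abelian. By Maschke's theorem, the image of $Z_N$ has a complement $Q'$ in $Q$. The action on $Q/Q'$ gives a homomorphism $\rho:G\to S_3$ which is injective on $Z_N$.

Let $g$ lie in the kernel of $(c,\rho,\alpha^2):G\to S_5\times S_3\times\mu_3$. Then $g\in Z$, and both $g^2$ and $[g,z]$ lie in $Z_N\cap\operatorname{Ker}\rho=1$. By the claim, $g=1$. ∎

**Proposition 3.5.** *Theorem B holds for $p=2$.*

*Proof.* Suppose first that $X$ has finite height, and take $G_0$ as in **(2.1)**. Then $A_5\le G_0$, and $Z\cap G_0=1$ by the complex case of **(3.2)**. So $G$ embeds in $S_5\times G/G_0\le S_5\times C_2$.

Let $X$ be supersingular. By Theorem A, $I\in\{1,3,5\}$. The tame traces in $(\dagger)$ give
$$a_4=2,\qquad a_3+a_5=2,\qquad a_1=4-a_3 .$$

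*Step 1: $|Z_N|\le2$.* By **(2.4)**(2), the 2-group $Z_N$ acts faithfully on $X^\gamma$. It preserves both pairs, so $Z_N\le C_2^2$. Suppose that equality holds. Each non-trivial character of $C_2^2$ is $-1$ on exactly two involutions, and $V^\gamma$ contains an invariant ample class. So the three numbers $\theta(u)$, $1\ne u\in Z_N$, add up to at most 10. But each is at least 4 by **(2.4)**(2), a contradiction.

Since $I$ is odd, it follows that $Z=Z_N\times\mu_I$ and $G=G_N\times\mu_I$. Moreover $G_N$ is one of $A_5$, $S_5$, $A_5\times C_2$, $S_5\times C_2$ and $A_5:C_4$.

*Step 2: $G_N\ne A_5:C_4$.* Otherwise $Z_N=\langle u\rangle$ with $u=g^2$, where $c(g)$ is a transposition. An element of $G_N$ conjugating $\gamma$ to $\gamma^2$ interchanges the two pairs and commutes with $u$. So $f(u)$ is 0 or 4. By **(2.4)** it is 0, and $\theta=j+2$.

Since $g^2=-1$ on $L=(S_X)_u$, the rank $5j+2$ of $L$ is even. As $\theta\le5$, we get $j\le2$ and $\theta\le4$. Now **(2.4)**(1) and **(2.3)** give $j=2$ and $l(L)=12$.

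Let $E\subset V_\gamma$ be the $\chi_4$-isotypic part of $V$; it has dimension 8. If $\chi_4$ occurred exactly once in $V_u$, then by Schur's lemma $g$ would act on that copy as a rational multiple of a transposition. This contradicts $g^2=-1$. So $V_u$ contains $E$ or is orthogonal to it. Hence the 8-dimensional space $(V_u)_\gamma$ is $E$ or $V_\gamma\cap E^\perp$.

These two spaces are the images of the self-adjoint idempotents
$$\pi_4=\tfrac1{15}\sum_{x\in A_5}\chi_4(x)\,x\qquad\text{and}\qquad 1-\tfrac15\sum_{i=0}^4\gamma^i-\pi_4 .$$
Both lie in $\mathbf Z_2[A_5]$ and annihilate the trivial module $A_{S_X}$. So both cut out unimodular summands of $S_X\otimes\mathbf Z_2$. The second summand of $(*)$ is therefore unimodular. Thus $l(L)\le\theta=4$, a contradiction.

*Step 3: if $I=3$, then $Z_N=1$.* An involution in $Z_N$ would commute with $\mu_3$. It would then fix $X^\gamma$ pointwise by **(1.6)**(3), contrary to **(2.4)**(2).

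*Step 4: if $I=5$, then $G_N$ does not contain $S_5$.* All irreducible characters of $S_5$ are rational. By the values of the $a_i$, each would have multiplicity at most 3 in the orthogonal complement of an invariant ample class. By **(1.0B)**, $\mu_5$ would act trivially on $V$, which is impossible.

Therefore $G$ embeds in $S_5\times C_2$, $S_5\times C_3$ or $A_5\times C_{10}$, according as $I=1$, $3$ or $5$. ∎

This completes the proof of Theorem B.

**(3.6). Proof of Corollary C.** If $G_N=A_5$ and $p=7$ or $11$, then $G$ is tame and $\varphi(I)\le2$. So Theorem A gives the restriction in (1), and the subgroups displayed in **(3.0)** realize each value. For (2), read off the cyclic subgroups of the quotients by $A_5$ of the groups in Theorem B. ∎

## References

[Ar] M. Artin, Supersingular K3 surfaces, Ann. Sci. École Norm. Sup. 7 (1974), 543–567.

[Atlas] J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, Atlas of finite groups, Oxford University Press, 1985.

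[BH] S. Brandhorst and T. Hofmann, Finite subgroups of automorphisms of K3 surfaces, arXiv:2112.07715.

[Br] S. Brandhorst, The classification of purely non-symplectic automorphisms of high order on K3 surfaces, arXiv:1604.08875.

[DK1] I. Dolgachev and J. Keum, Finite groups of symplectic automorphisms of K3 surfaces in positive characteristic, Ann. of Math. 169 (2009), 269–313.

[DK2] I. Dolgachev and J. Keum, K3 surfaces with a symplectic automorphism of order 11, J. Eur. Math. Soc. 11 (2009), 799–818.

[DL] P. Deligne and G. Lusztig, Representations of reductive groups over finite fields, Ann. of Math. 103 (1976), 103–161.

[Do] P. Donovan, The Lefschetz–Riemann–Roch formula, Bull. Soc. Math. France 97 (1969), 257–273.

[Fr] S. Friesen, Extensions of maximal symplectic groups acting on the superspecial K3 surface in characteristic $p$, arXiv:2606.25724.

[GK] G. van der Geer and T. Katsura, On a stratification of the moduli of K3 surfaces, J. Eur. Math. Soc. 2 (2000), 259–290.

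[HL] K. Harada and M. L. Lang, On some sublattices of the Leech lattice, Hokkaido Math. J. 19 (1990), 435–446.

[Il] L. Illusie, Complexe de de Rham–Witt et cohomologie cristalline, Ann. Sci. École Norm. Sup. 12 (1979), 501–661.

[Ke] J. Keum, Orders of automorphisms of K3 surfaces, arXiv:1203.5616.

[KM] N. Katz and W. Messing, Some consequences of the Riemann hypothesis for varieties over finite fields, Invent. Math. 23 (1974), 73–77.

[KMP] W. Kim and K. Madapusi Pera, 2-adic integral canonical models, Forum Math. Sigma 4 (2016), e28.

[Ko] S. Kondō, Niemeier lattices, Mathieu groups, and finite groups of symplectic automorphisms of K3 surfaces, Duke Math. J. 92 (1998), 593–603.

[LM] M. Lieblich and D. Maulik, A note on the cone conjecture for K3 surfaces in positive characteristic, arXiv:1102.3377.

[MM] T. Matsusaka and D. Mumford, Two fundamental theorems on deformations of polarized varieties, Amer. J. Math. 86 (1964), 668–684.

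[MP] K. Madapusi Pera, The Tate conjecture for K3 surfaces in odd characteristic, Invent. Math. 201 (2015), 625–668.

[Mu] S. Mukai, Finite groups of automorphisms of K3 surfaces and the Mathieu group, Invent. Math. 94 (1988), 183–221.

[Ny] N. Nygaard, Higher de Rham–Witt complexes of supersingular K3 surfaces, Compositio Math. 42 (1980), 245–271.

[Og] A. Ogus, Supersingular K3 crystals, Astérisque 64 (1979), 3–86.

[OS] H. Ohashi and M. Schütt, Finite symplectic automorphism groups of supersingular K3 surfaces, arXiv:2405.06341.

[Sr] T. K. Srivastava, On derived equivalences of K3 surfaces in positive characteristic, arXiv:1809.08970.

[Vi] E. B. Vinberg, The two most algebraic K3 surfaces, Math. Ann. 265 (1983), 1–21.

[WZ] B. Wang and Z. Zheng, Finite groups of symplectic automorphisms of supersingular K3 surfaces in odd characteristics, arXiv:2406.14499.

[Za] A. V. Zavarnitsine, Finite simple groups with narrow prime spectrum, Sib. Elektron. Mat. Izv. 6 (2009), 1–12.

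[Z1] D.-Q. Zhang, Niemeier lattices and K3 groups, arXiv:math/0408106.

[Z2] D.-Q. Zhang, The alternating groups and K3 surfaces, arXiv:math/0506610.

[Zh] Z. Zheng, A lemma on Leech-like lattices, arXiv:2507.10414.
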